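\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\topo}{\mathbf{Top}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\MJ}{\mathcal{J}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\MV}{\mathcal{V}}
\newcommand{\Rz}{\mathsf{T}}
\newcommand{\Dur}{\mathsf{D}}
\newcommand{\const}[1]{\underline{#1}}
\newcommand{\pv}[1]{\langle #1\rangle}
\newcommand{\lfp}{\operatorname{lfp}}
\newcommand{\while}{\operatorname{while}}
\newcommand{\just}[1]{\\ =\;&\qquad\{\,\text{\footnotesize #1}\,\}\\ &}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\allowdisplaybreaks

\begin{frontmatter}

\title{The free Elgot monad over the continuous evolution monad}
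\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neves, Barbosa, Hofmann and Martins proved that continuous evolutions form a strong monad $\MH$ on topological spaces. This monad has no total iteration operator. The hybrid monads later designed to provide one carry no topology, and so do not record that a system depends continuously on its input.

This paper extends $\MH$ to an explicit strong Elgot monad $\MK$ on topological spaces, and proves that on $T_0$ spaces $\MK$ is the \emph{free} Elgot monad over $\MH$. The separation hypothesis cannot be dropped. A larger strong Elgot monad $\MJ$ accommodates jumps. Its iteration yields while-loops and feedback, Zeno behaviour included, as continuous maps, with no metric or convergence assumption.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Motivation and objectives}

A digital controller reads the state of a physical process, lets the process evolve for some time, and starts again. A compositional semantics for such systems must therefore explain sequencing and loops. It should also say how the behaviour responds to a small change of the initial state, since a physical state is never known exactly.

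Following Moggi's treatment of computational effects \cite{moggi}, Neves, Barbosa, Hofmann and Martins \cite{nbhm} met the first and the last of these requirements. Their main theorem states that continuous evolutions form a strong monad $\MH$ on the category $\topo$ of topological spaces. Loops are covered only by a feedback operator, which needs a complete metric and a Cauchy condition. Even under these hypotheses its output may be discontinuous (Example~\ref{ex:zeno} below).

Goncharov, Jakob and Neves \cite{gjn} met the first two requirements. They built a hybrid monad with a total iteration operator that obeys the laws of iteration, that is, an \emph{Elgot monad}. To do so they moved to the category of sets, and left the return to a category such as $\topo$ for further work. The subsequent hybrid monads of \cite{gn,gnp,dg} carry no topology either.

The objective of this paper is to meet the three requirements together, and to identify the canonical way of doing so.

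\subsection{Main results}

We construct two monads on $\topo$, with inclusions of subspaces
\[
  \MH X\;\subseteq\;\MK X\;\subseteq\;\MJ X .
\]
Monad $\MK$ allows an evolution to be undefined on a closed set of instants. Monad $\MJ$ also allows it to take finitely many values at an instant, as happens at a jump. We prove the following.

\begin{enumerate}
\item $\MK$ and $\MJ$ are strong Elgot monads with $\MH$ as a strong submonad (Theorems~\ref{th:monad} and~\ref{th:elgot}). Like $\MH$, functor $\MK$ is monoidal and preserves pullbacks (Theorem~\ref{th:pull}).
\item On $T_0$ spaces, $\MK$ is the free Elgot monad over $\MH$: every monad morphism from $\MH$ to an Elgot monad extends uniquely to an iteration-preserving monad morphism on $\MK$ (Theorem~\ref{th:free}). This is the central result. No order and no strength are assumed on the target.
\item Iteration in $\MJ$ computes the expected trajectory of a while-loop with an arbitrary body (Theorem~\ref{th:while}). In particular it gives a continuous feedback operator on every space, which agrees with that of \cite{nbhm} before the Zeno instant (Corollary~\ref{cor:feedback}).
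\end{enumerate}

Three natural strengthenings are shown to be false. No Elgot monad on $\topo$ has a $T_1$ value with more than one point (Corollary~\ref{cor:t1}). The universal property of $\MK$ fails for targets that are not $T_0$ (Example~\ref{ex:t0}). Finally, the single-valued jumps of the set-based semantics cannot be made continuous in a monad that has $\MH$ as a subspace (Theorem~\ref{th:nogo}).

\subsection{Document structure}

Section~\ref{sec:pre} recalls $\MH$ and Elgot monads. The two new monads are defined in Section~\ref{sec:mon} and their iteration in Section~\ref{sec:it}. Section~\ref{sec:free} proves the universal property, and Section~\ref{sec:loops} treats feedback and hybrid loops. Section~\ref{sec:con} discusses earlier work and what remains open. Two longer proofs are given in the appendix.

\section{Preliminaries}
\label{sec:pre}

\subsection{Continuous systems}

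Let $\Rz=[0,\infty)$ and $\Dur=[0,\infty]$, with their usual topologies. We write $\wedge$ and $\vee$ for minimum and maximum, and put $s\ominus t=(s-t)\vee0$ when at least one of $s,t$ is finite. Space $X^{\Rz}$ has the compact-open topology. Thus a map $Z\to X^{\Rz}$ is continuous iff its transpose $Z\times\Rz\to X$ is.

The monad of \cite{nbhm} is given by the subspace
\[
  \MH X=\{\,(f,d)\in X^{\Rz}\times\Dur \mid f(t)=f(t\wedge d)\text{ for all }t\,\}
\]
and the unit $\eta(x)=(\const{x},0)$, where $\const{x}$ is the constant function. The Kleisli extension of an arrow $c=\pv{f_c,d_c}:X\to\MH Y$ is
\begin{equation}\label{eq:H}
  c^*(f,d)=\bigl(\,t\mapsto f_c(f(t))(t\ominus d),\;\; d+d_c(f(d))\,\bigr),
\end{equation}
where the duration is $\infty$ if $d=\infty$. The multiplication is $\mu=id^*$.

A system $c:X\to\MH X$ is \emph{pre-dynamical} if $f_c(x)(0)=x$ for all $x$. Its Kleisli powers $c^j(x)$ then prolong one another. The \emph{feedback} $\nu c(x)$ of \cite{nbhm} has as trajectory and duration the limits of those of $c^j(x)$. It is defined when $X$ is a complete metric space and these trajectories are uniformly Cauchy whenever their durations are bounded.

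\subsection{Iteration}

Composition is written $g\cdot f$, and $i_1,i_2$ are the coprojections. The following notion is also known as a complete Elgot monad \cite{gsrj,gjn}.

\begin{definition}
An \emph{Elgot monad} is a monad $\ME$ with an operator that sends each $c:X\to\ME(Y+X)$ to an arrow $c^\dagger:X\to\ME Y$, subject to four laws.
\begin{itemize}
\item \emph{Fixpoint:} $c^\dagger=[\eta,c^\dagger]^*\cdot c$.
\item \emph{Naturality:} $g^*\cdot c^\dagger=([\ME i_1\cdot g,\eta\cdot i_2]^*\cdot c)^\dagger$ for $g:Y\to\ME Z$.
\item \emph{Codiagonal:} $c^{\dagger\dagger}=(\ME[id,i_2]\cdot c)^\dagger$ for $c:X\to\ME((Y+X)+X)$.
\item \emph{Uniformity:} if $c\cdot h=\ME(id+h)\cdot b$, for $h:Z\to X$ and $b:Z\to\ME(Y+Z)$, then $c^\dagger\cdot h=b^\dagger$.
\end{itemize}
A monad morphism $\beta$ \emph{preserves iteration} if $\beta\cdot c^\dagger=(\beta\cdot c)^\dagger$ for all $c$.
\end{definition}

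A monad $\ME$ on $\topo$ is strong iff the maps
\[
  \tau:Z\times\ME X\to\ME(Z\times X),\qquad \tau(z,p)=\ME\pv{\const{z},id}(p),
\]
are continuous, since the axioms of a strength hold pointwise. Monad morphisms automatically commute with $\tau$. The usual law relating iteration to strength,
\[
  \tau\cdot(id\times c^\dagger)=(\ME\,dist\cdot\tau\cdot(id\times c))^\dagger ,
\]
where $dist$ distributes the product over the sum, is automatic as well: restrict it to $\{z\}\times X$ and apply uniformity and naturality.

\subsection{Notation}

The \emph{specialisation preorder} of a space is defined by $p\sqsubseteq q$ iff every open set containing $p$ contains $q$. The space is $T_0$ iff this preorder is antisymmetric, and $\topo_0$ is the category of such spaces. We will use that
\begin{equation}\label{eq:lim}
  p_n\to p\ \text{ and }\ p_n\sqsubseteq q\text{ for all }n
  \quad\Longrightarrow\quad p\sqsubseteq q .
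\end{equation}
A \emph{least point} is one whose only neighbourhood is the whole space. Any map is continuous at the points that it sends to a least point.

Let $\MV X$ consist of the non-empty finite subsets of $X$ and an extra point $\bot$. Its topology is generated by the sets $\square U=\{A\neq\bot\mid A\subseteq U\}$, for $U$ open in $X$. Thus $\bot$ is a least point and $\{\bot\}$ is closed. We identify $x$ with $\{x\}$, which gives subspaces
\[
  X\;\subseteq\;X_\bot=X\cup\{\bot\}\;\subseteq\;\MV X .
\]
Maps $X\to Y$ act on $\MV X$ elementwise and fix $\bot$. Unions are \emph{strict}: a union is $\bot$ if one of its terms is $\bot$, or if it is indexed by $\bot$.

If $k:X\times Z\to\MV Y$ is continuous, then so is
\begin{equation}\label{eq:union}
  \MV X\times Z\to\MV Y,\qquad (A,z)\mapsto\bigcup_{x\in A}k(x,z).
\end{equation}
Indeed, the preimage of $\square U$ consists of the pairs with $A\ne\bot$ and $A\times\{z\}\subseteq k^{-1}(\square U)$. It is open by the tube lemma.

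\section{The monads of partial and jumping evolutions}
\label{sec:mon}

After finitely many unfoldings of a loop, either the loop has stopped and we know its duration, or it has not and we know only a lower bound. The topology below reflects this asymmetry.

\begin{definition}
A \emph{behaviour} in $X$ is a triple $(f,d,x)$, consisting of a continuous \emph{trace} $f:\Rz\to\MV X$, a \emph{duration} $d\in\Dur$ and a \emph{result} $x\in X_\bot$, such that
\[
  f(t)=x\ \text{ for all }t>d,\qquad\text{and}\qquad x=\bot\ \text{ if }d=\infty .
\]
It \emph{terminates} if $x\ne\bot$. The set $\MJ X$ of behaviours has the coarsest topology in which the trace $\MJ X\to(\MV X)^{\Rz}$ and the result $\MJ X\to X_\bot$ are continuous, and the sets
\[
  \{\,d>r\,\},\qquad \{\,d<r\text{ and }x\ne\bot\,\}\qquad(r\in\Rz)
\]
are open.
\end{definition}

Since $f^{-1}(\bot)$ is closed, every behaviour satisfies
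\begin{equation}\label{eq:open}
  x=\bot\ \text{ and }\ f(t)\neq\bot\quad\Longrightarrow\quad t<d .
\end{equation}
The behaviour $\Omega=(\const{\bot},0,\bot)$ lies in no proper subbasic open set, so it is a least point. It is the only one, because any other behaviour terminates or has positive duration.

\begin{definition}
A \emph{partial evolution} is a behaviour whose trace takes values in $X_\bot$ and whose result is $f(d)$, with the convention $f(\infty)=\bot$. We write it simply as $(f,d)$. Partial evolutions form the subspace $\MK X$ of $\MJ X$.
\end{definition}

\begin{lemma}\label{lem:crit}
A map $z\mapsto(f_z,d_z,x_z)$ into $\MJ X$ is continuous iff
\begin{enumerate}
\item[(C1)] $(z,t)\mapsto f_z(t)$ is continuous;
\item[(C2)] $z\mapsto d_z$ is lower semicontinuous, and is continuous wherever $x_z\neq\bot$;
\item[(C3)] $z\mapsto x_z$ is continuous.
\end{enumerate}
For maps into $\MK X$, condition (C3) follows from the other two.
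\end{lemma}

\begin{proof}
The equivalence restates the definition of the topology. For the last claim, only points with $x_z\ne\bot$ matter. There $d_z$ is finite and continuous, so $x_z=f_z(d_z)$ is continuous by (C1).
\end{proof}

As a set, $\MK X$ is $\MH(X_\bot)$, and the identity $\MH(X_\bot)\to\MK X$ is continuous. It is not a homeomorphism: for instance, $\MK\emptyset$ is $\Dur$ with only the sets $(r,\infty]$ as non-trivial opens. On the other hand, $\MH X$ is a \emph{subspace} of $\MK X$. Each of its elements terminates or has duration $\infty$, and at such points the duration is continuous.

\begin{definition}
Put $\eta(x)=(\const{x},0,x)$. Given a continuous $c:X\to\MJ Y$, extend it continuously to $X_\bot$ by $c(\bot)=\Omega$, write $c=\pv{f_c,d_c,r_c}$, and define
\begin{equation}\label{eq:J}
  c^*(f,d,x)=\Bigl(\,t\mapsto\bigcup_{y\in f(t)}f_c(y)(t\ominus d),\;\; d+d_c(x),\;\; r_c(x)\Bigr).
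\end{equation}
\end{definition}

\begin{lemma}\label{lem:ext}
Formula \eqref{eq:J} defines a continuous map $c^*:\MJ X\to\MJ Y$.
\end{lemma}

\begin{proof}
Consider the open set $O=\{((f,d,x),t)\mid f(t)\neq\bot\}$ of $\MJ X\times\Rz$. The function $t\ominus d$ is continuous on $O$. Indeed, at a point with $x\neq\bot$ the duration is continuous. At a point with $x=\bot$ we have $t<d$ by \eqref{eq:open}; this inequality persists nearby, and so $t\ominus d$ is locally zero.

By \eqref{eq:union}, the union in \eqref{eq:J} is therefore jointly continuous on $O$. Outside $O$ it equals $\bot$. Hence each new trace is continuous and (C1) holds.

If $t>d+d_c(x)$, then $f(t)=x$ and $t\ominus d>d_c(x)$, so the new trace has value $r_c(x)$. If $d+d_c(x)=\infty$, then $r_c(x)=\bot$. Thus \eqref{eq:J} is a behaviour.

Condition (C3) is clear. The new duration is a sum of two lower semicontinuous functions. Where $r_c(x)\neq\bot$ we also have $x\neq\bot$, and both summands are continuous. This gives (C2).
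\end{proof}

\begin{theorem}\label{th:monad}
$\MJ$ is a strong monad on $\topo$, and $\MH\subseteq\MK\subseteq\MJ$ are inclusions of strong submonads.
\end{theorem}

\begin{proof}
The laws $\eta^*=id$ and $c^*\cdot\eta=c$ are immediate from \eqref{eq:J}. For associativity take $c:X\to\MJ Y$, $b:Y\to\MJ Z$ and $p=(f,d,x)$. Both $(b^*\cdot c)^*p$ and $b^*(c^*p)$ have result $r_b(r_c(x))$ and duration $d+d_c(x)+d_b(r_c(x))$. At time $t$, both traces have the form
\[
  \bigcup_{y\in f(t)}\ \ \bigcup_{z\in f_c(y)(t\ominus d)} f_b(z)(u),
\]
with $u=(t\ominus d)\ominus d_c(y)$ in the first case and $u=t\ominus(d+d_c(x))$ in the second. If $t\le d$, both values of $u$ are zero. If $t>d$, then $y=x$ and they agree again.

The map $\tau$ sends $(z,(f,d,x))$ to the behaviour with trace $t\mapsto\{z\}\times f(t)$, duration $d$ and result $(z,x)$, where $\bot$ is left unchanged. It is continuous by \eqref{eq:union} and Lemma~\ref{lem:crit}.

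Suppose that $p$ and all values of $c$ are partial evolutions. Then the trace of $c^*p$ takes values in $Y_\bot$. If $d+d_c(x)$ is finite, its value at that instant is $f_c(x)(d_c(x))=r_c(x)$. So $\MK$ is a submonad. On $\MH$, formula \eqref{eq:J} reduces to \eqref{eq:H}. The strength restricts to both.
\end{proof}

In \cite{nbhm}, strict parallel composition comes from the preservation of pullbacks, and synchronised composition from a monoidal structure. Both survive the extension to $\MK$. Define
\[
  \delta:\MK X\times\MK Y\to\MK(X\times Y),\qquad
  \delta((f,d),(g,e))=(\pv{f,g},d\vee e),
\]
where $\pv{f,g}(t)=\bot$ if either $f(t)$ or $g(t)$ is $\bot$.

\begin{theorem}\label{th:pull}
With $\delta$ and $\eta_1$, functor $\MK$ is lax monoidal. Moreover, it preserves pullbacks.
\end{theorem}

\begin{proof}
The pairing $X_\bot\times Y_\bot\to(X\times Y)_\bot$ is continuous, which gives (C1) for $\delta$. The function $d\vee e$ is lower semicontinuous, and $\delta(p,q)$ terminates only if $p$ and $q$ do, which gives (C2). Naturality and the monoidal laws hold instant by instant, since $\vee$ is associative with unit $0$.

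Consider a cospan $A\to C\leftarrow B$. Elements of $\MK A$ and $\MK B$ with the same image in $\MK C$ have the same duration and are undefined at the same instants. At all other instants they pair to a point of $A\times_CB$. Hence the formula for $\delta$ inverts the comparison map $\MK(A\times_CB)\to\MK A\times_{\MK C}\MK B$. This inverse is continuous by the argument just given.
\end{proof}

\section{\dots and their iteration}
\label{sec:it}

Unfolding a loop once more reveals more of its behaviour and changes nothing that was already known. This suggests the following order.

\begin{definition}
For $A,B\in\MV X$, let $A\le B$ mean that $A=\bot$ or $A=B$. For behaviours, let $(f,d,x)\le(g,e,y)$ mean that $f\le g$ pointwise, $d\le e$, and either $x=\bot$ or $(d,x)=(e,y)$. Arrows into $\MJ X$ are ordered pointwise.
\end{definition}

\begin{lemma}\label{lem:order}
\leavevmode
\begin{enumerate}
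\item $(\MJ X,\le)$ has least element $\Omega$, and its increasing sequences have suprema, computed componentwise. The subset $\MK X$ is closed under these suprema.
\item Open sets are upward closed, and an increasing sequence converges to its supremum. Consequently, the supremum of an increasing sequence of continuous maps $Z\to\MJ X$ is continuous.
\item The assignment $(c,p)\mapsto c^*p$ is monotone and preserves suprema of increasing sequences. Moreover, $c^*\Omega=\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the appendix.
\end{proof}

\begin{definition}
For $c:X\to\MJ(Y+X)$ define
\[
  c_0=\const{\Omega},\qquad c_{n+1}=[\eta,c_n]^*\cdot c,\qquad c^\dagger=\sup_n c_n .
\]
\end{definition}

\begin{theorem}\label{th:elgot}
$\MJ$ and $\MK$ are strong Elgot monads on $\topo$.
\end{theorem}

\begin{proof}
Given Lemma~\ref{lem:order}, this is the standard argument for order-enriched monads (\emph{cf.} \cite{gsrj}). For $g:Y\to\MJ Z$, let $\Phi_g(k)=[g,k]^*\cdot c$, an operator on continuous maps $X\to\MJ Z$. By Kleene's theorem it has a least fixpoint, which is also its least pre-fixpoint. Since $c^\dagger=\lfp\Phi_\eta$, the map $c^\dagger$ is continuous and the fixpoint law holds.

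We have $g^*\cdot\Phi_\eta(k)=\Phi_g(g^*\cdot k)$, and $g^*$ preserves $\Omega$ and suprema. Hence
\begin{equation}\label{eq:nat}
  g^*\cdot c^\dagger=\lfp\Phi_g .
\end{equation}
This is the naturality law, because $[\eta,k]^*\cdot[\MJ i_1\cdot g,\eta\cdot i_2]=[g,k]$. Under the hypothesis of uniformity, induction gives $c_n\cdot h=b_n$ for all $n$, and so $c^\dagger\cdot h=b^\dagger$.

For the codiagonal law, put $\Psi(h,k)=[[\eta,h],k]^*\cdot c$. Then
\begin{align*}
  & c^{\dagger\dagger}
  \just{definition of iteration}
  \lfp\,\bigl(h\mapsto[\eta,h]^*\cdot c^\dagger\bigr)
  \just{equation \eqref{eq:nat}}
  \lfp\,\bigl(h\mapsto\lfp\,(k\mapsto\Psi(h,k))\bigr)
  \just{diagonal rule for least pre-fixpoints}
  \lfp\,\bigl(h\mapsto\Psi(h,h)\bigr)
  \just{definition of iteration}
  (\MJ[id,i_2]\cdot c)^\dagger .
\end{align*}
Finally, if $c$ takes values in $\MK(Y+X)$, then all $c_n$, and hence $c^\dagger$, take values in $\MK Y$.
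\end{proof}

\begin{example}
Let $c:\Rz\to\MH(\emptyset+\Rz)$ be given by $c(x)=(\const{i_2(x/2)},x)$. This system waits for time $x$, halves $x$, and never exits. Then $c^\dagger(x)=(\const{\bot},2x)$: no output is produced, but the Zeno time is recorded.

Without the halving, the duration is $0$ at $x=0$ and $\infty$ elsewhere. This is continuous in $\MK\emptyset$, although it is not in $\Dur$.
\end{example}

\section{The universal property of $\MK$}
\label{sec:free}

We now show that $\MK$, including its topology, is determined by $\MH$ and the laws of iteration. Throughout this section, $\ME$ is an Elgot monad either on $\topo$ or on $\topo_0$. Both $\MH$ and $\MK$ restrict to $\topo_0$, because two distinct partial evolutions differ in their duration or in their value at some instant.

Let $\mathsf N=\mathbb N\cup\{\infty\}$ be the convergent sequence, with $\infty-1=\infty$. Let $o_X\in\ME X$ be the value of the idle loop $(\eta\cdot i_2)^\dagger:1\to\ME X$. In $\MK$ this point is $\Omega$.

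\begin{lemma}\label{lem:least}
The point $o_X$ is a least point of $\ME X$, and $k^*(o_X)=o_Y$ for every $k:X\to\ME Y$.
\end{lemma}

\begin{proof}
Given $q\in\ME X$, define $c:\mathsf N\to\ME(X+\mathsf N)$ by $c(0)=\ME i_1(q)$ and $c(n)=\eta(i_2(n-1))$ for $n>0$. This map is continuous. The fixpoint law gives $c^\dagger(n)=q$ for finite $n$, and uniformity along $\const{\infty}:1\to\mathsf N$ gives $c^\dagger(\infty)=o_X$. As $c^\dagger$ is continuous, $o_X\sqsubseteq q$. The second claim is an instance of naturality.
\end{proof}

\begin{corollary}\label{cor:t1}
If $\ME X$ is a $T_1$ space, then it has exactly one point. In particular, $\MH$ is not an Elgot monad.
\end{corollary}

\subsection{Pointed algebras}

\begin{definition}
A \emph{pointed $\MH$-algebra} $(A,a,o)$ is an Eilenberg--Moore algebra $a:\MH A\to A$ together with a least point $o$ of $A$. Homomorphisms are the continuous algebra maps that preserve the chosen point.
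\end{definition}

Since $\MH$ is a submonad of $\MK$, the multiplication of $\MK$ restricts to an algebra $m:\MH\MK X\to\MK X$. Explicitly, if $F(s)=(f_s,\phi(s))$, then
\[
  m(F,d)=\bigl(t\mapsto f_t(t\ominus d),\; d+\phi(d)\bigr),
\]
with duration $\infty$ when $d=\infty$.

\begin{theorem}\label{th:alg}
$(\MK X,m,\Omega)$ is the free pointed $\MH$-algebra on $X$. More precisely, let $(A,a,o)$ be a pointed $\MH$-algebra, and extend a continuous $h:X\to A$ by $h(\bot)=o$. Then
\[
  \bar h:\MK X\to A,\qquad \bar h(f,d)=a(h\cdot f,d),
\]
is the unique homomorphism with $\bar h\cdot\eta=h$.
\end{theorem}

\begin{proof}
In the appendix.
\end{proof}

This is the main technical step, and the difficulty lies in the topology. The laws of $a$ concern only families of evolutions whose durations vary continuously, whereas durations in $\MK X$ are merely semicontinuous. The proof uses the associativity of $a$ to replace an evolution by a shorter one with the same value under $a$. This allows a semicontinuous duration to be traded for a continuous minorant.

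\subsection{Freeness}

\begin{theorem}\label{th:free}
Let $\alpha:\MH\to\ME$ be a monad morphism.
\begin{enumerate}
\item There is a unique monad morphism $\beta:\MK\to\ME$ that extends $\alpha$ and satisfies $\beta_X(\Omega)=o_X$ for all $X$.
\item If $\ME Y$ is $T_0$, then $\beta\cdot c^\dagger=(\beta\cdot c)^\dagger$ for every $c:X\to\MK(Y+X)$.
\end{enumerate}
Hence, if all values of $\ME$ are $T_0$, then $\alpha$ extends uniquely to an iteration-preserving monad morphism $\MK\to\ME$. In particular, on $\topo_0$ monad $\MK$ is the free Elgot monad over $\MH$.
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lem:least}, $\ME X$ is a pointed $\MH$-algebra with structure $\mu\cdot\alpha_{\ME X}$ and point $o_X$, and all Kleisli extensions of $\ME$ are homomorphisms. The same is true of $\MK$. Let $\beta_X:\MK X\to\ME X$ be the homomorphism that extends the unit of $\ME$, as given by Theorem~\ref{th:alg}.

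For $k:X\to\ME Y$ and $c:X\to\MK Y$, uniqueness of homomorphic extensions gives
\begin{equation}\label{eq:bar}
  k^*\cdot\beta=\bar k
  \qquad\text{and}\qquad
  \beta\cdot c^*=\overline{\beta\cdot c}=(\beta\cdot c)^*\cdot\beta .
\end{equation}
So $\beta$ is a monad morphism. On $\MH X$ it equals $\mu\cdot\alpha\cdot\MH\eta=\mu\cdot\ME\eta\cdot\alpha=\alpha$.

Conversely, the components of any monad morphism extending $\alpha$ are $\MH$-algebra maps that commute with the units. If they send $\Omega$ to $o_X$, they coincide with $\beta_X$ by Theorem~\ref{th:alg}.

\smallskip
(2) For continuous $k:X\to\ME Y$, put $\Phi(k)=[\eta,k]^*\cdot\beta\cdot c$, and let $u=(\beta\cdot c)^\dagger$. Then
\[
  \Phi(u)=u,\qquad \beta\cdot c_0=\const{o_Y},\qquad \beta\cdot c_{n+1}=\Phi(\beta\cdot c_n).
\]
We compare $u$ and $\beta\cdot c^\dagger$ in the pointwise specialisation preorder.

\emph{First, $\beta\cdot c^\dagger\sqsubseteq u$.} Let $h\sqsubseteq h'$ be maps into a pointed $\MH$-algebra $A$. Then $(h\cdot f,d)\sqsubseteq(h'\cdot f,d)$ in $\MH A$, by the definition of the compact-open topology, and so $\bar h\sqsubseteq\overline{h'}$. Since $\Phi(k)=\overline{[\eta,k]}\cdot c$ by \eqref{eq:bar}, operator $\Phi$ is monotone for $\sqsubseteq$. As $o_Y$ is a least point, induction gives $\beta\cdot c_n\sqsubseteq u$. By Lemma~\ref{lem:order}, $\beta(c_n(x))$ converges to $\beta(c^\dagger(x))$. Now apply \eqref{eq:lim}.

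\emph{Second, $u\sqsubseteq\beta\cdot c^\dagger$.} Equip the loop with a counter, by defining $b:\mathsf N\times X\to\MK(Y+\mathsf N\times X)$ as
\[
  b(0,x)=\Omega,\qquad
  b(n,x)=\MK\bigl(id+\pv{\const{n-1},id}\bigr)(c(x))\quad(n>0).
\]
This map is continuous, because $\MK$ is strong and $\{0\}$ is clopen in $\mathsf N$. Let $v=(\beta\cdot b)^\dagger$ and $v_n=v(n,-)$. The fixpoint law and Lemma~\ref{lem:least} give $v_0=\const{o_Y}$ and $v_{n+1}=\Phi(v_n)$. Hence $v_n=\beta\cdot c_n$ for finite $n$. Uniformity along $\pv{\const{\infty},id}$ gives $v_\infty=u$.

Since $v$ is continuous, $\beta(c_n(x))$ converges to $u(x)$. Moreover $\beta(c_n(x))\sqsubseteq\beta(c^\dagger(x))$, because open sets of $\MK Y$ are upward closed. Apply \eqref{eq:lim} again.

As $\ME Y$ is $T_0$, the two inequalities prove (2). The last assertions follow, since an iteration-preserving monad morphism preserves the idle loop and so sends $\Omega$ to $o_X$.
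\end{proof}

\begin{corollary}
Any iteration operator that makes $\MK$ an Elgot monad agrees with $(-)^\dagger$ on all arrows $X\to\MK(Y+X)$ for which $Y$ is $T_0$.
\end{corollary}

\begin{proof}
Let $\ME$ be $\MK$ with the other operator, and let $\alpha$ be the inclusion. Since $\Omega$ is the only least point, $o_X=\Omega$. Hence $\beta=id$, and part (2) applies.
\end{proof}

The separation hypothesis in Theorem~\ref{th:free} cannot be removed.

\begin{example}\label{ex:t0}
Let $\ME X$ be the set $X+\{\bot,\top\}$ with the indiscrete topology, and give $\ME$ the structure of the exception monad. Its Kleisli arrows are arbitrary functions. It is a strong Elgot monad when iteration is the least fixpoint for the flat order with bottom $\bot$. Define a monad morphism $\alpha:\MH\to\ME$ by $\alpha(f,d)=f(d)$ for finite $d$, and $\alpha(f,\infty)=\top$.

Suppose that $\beta$ is an iteration-preserving extension of $\alpha$, and consider $p=(\const{\bot},\infty)\in\MK\emptyset$. Write $1=\{\star\}$. On the one hand, $p=c^\dagger(\star)$ for $c(\star)=(\const{i_2\star},1)$. Since $\alpha\cdot c=\eta\cdot i_2$, we get $\beta(p)=\bot$. On the other hand, $p=k^*(\const{\star},\infty)$ for $k=\const{\Omega}:1\to\MK\emptyset$. Hence $\beta(p)=(\beta\cdot k)^*(\top)=\top$, a contradiction.
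\end{example}

\section{From iteration to feedback and hybrid loops}
\label{sec:loops}

Kleisli composition feeds every point of an evolution to the next component. In a while-loop, only the last point should be fed back, and the earlier ones should be output. Following \cite{gjn}, we arrange this by tagging the earlier points with $i_1$ and the last one with $i_2$. The difference here is that both tags are kept at the final instant.

\begin{definition}
For $p=(f,d,x)\in\MJ X$, let $\widehat p=(\widehat f,d,i_2x)\in\MJ(X+X)$, where
\[
  \widehat f(t)=
  \begin{cases}
    i_1f(t) & \text{if } t<d,\\
    i_1f(d)\cup i_2x & \text{if } t=d,\\
    i_2x & \text{if } t>d .
  \end{cases}
\]
\end{definition}

\begin{lemma}
The map $p\mapsto\widehat p$ is well defined and continuous.
\end{lemma}

\begin{proof}
It suffices to show that $(p,t)\mapsto\widehat f(t)$ is continuous. Fix $(p,t)$. If $t<d$, the first clause applies throughout a neighbourhood. If $t\ge d$ and $x=\bot$, the value is $\bot$.

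In the remaining case the duration is continuous at $p$. If $t>d$, the third clause then applies throughout a neighbourhood. If $t=d$ and $\widehat f(t)\in\square U$, then $i_1f'(t')$ and $i_2x'$ lie in $\square U$ for all $((f',d',x'),t')$ near $(p,t)$. Hence so does the value given by any of the three clauses.
\end{proof}

Tagging produces concatenation. Let $k:X\to\MJ X$ and $k(x)=(g,e,y)$. By \eqref{eq:J},
\begin{equation}\label{eq:conc}
  [\eta,k]^*\widehat p=(h,d+e,y),\qquad
  h(t)=
  \begin{cases}
    f(t) & \text{if } t<d,\\
    f(d)\cup g(0) & \text{if } t=d,\\
    g(t-d) & \text{if } t>d .
  \end{cases}
\end{equation}

\begin{definition}
A \emph{test} on $X$ is a pair $(B,B')$ of disjoint open sets, for example the interior and the exterior of a predicate. For $c:X\to\MJ X$, define $\while(B,B',c)=\ell^\dagger$, where $\ell:X\to\MJ(X+X)$ is the continuous map
\[
  \ell(x)=
  \begin{cases}
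    \widehat{c(x)} & \text{if } x\in B,\\
    \eta(i_1x) & \text{if } x\in B',\\
    \Omega & \text{otherwise.}
  \end{cases}
\]
\end{definition}

A loop is again an arrow $X\to\MJ X$, so loops can be nested. To describe its value, we execute it step by step. Put $x_0=x$ and $s_0=0$. As long as $x_k\in B$, put
\[
  (f_k,d_k,x_{k+1})=c(x_k),\qquad s_{k+1}=s_k+d_k .
\]
Let $n$ be the first index with $x_n\notin B$. If there is none, let $n=\infty$ and $s_\infty=\sup_k s_k$. Let $y=x_n$ if $n$ is finite and $x_n\in B'$, and $y=\bot$ otherwise.

\begin{theorem}\label{th:while}
The map $\while(B,B',c):X\to\MJ X$ is continuous. Its value at $x$ has duration $s_n$ and result $y$. Its trace at time $t$ is the union of the values
\[
  f_k(t-s_k)\qquad(k<n,\ \ s_k\le t\le s_{k+1}),
\]
together with $y$ if $t\ge s_n$.
\end{theorem}

\begin{proof}
Continuity is part of Theorem~\ref{th:elgot}. For finite $j\le n$ and $z\in X_\bot$, let $R(j,z)$ be the triple described in the statement, with $j,z$ in place of $n,y$. We claim that the approximants of $\ell^\dagger$ satisfy
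\[
  \ell_j(x)=R(j,\bot)\ \text{ if } j\le n,\qquad
  \ell_j(x)=R(n,y)\ \text{ if } j>n .
\]
We argue by induction on $j$, for all $x\in X_\bot$ at once. For $j=0$ both sides are $\Omega$. For the step, suppose first that $n=0$. Then $\ell_{j+1}(x)$ is $\eta(x)$ if $x\in B'$ and $\Omega$ otherwise, which in both cases is $R(0,y)$. If $n>0$, then $\ell_{j+1}(x)=[\eta,\ell_j]^*\widehat{c(x)}$. The execution from $x_1$ is that from $x$ with the first step removed, so \eqref{eq:conc} and the induction hypothesis for $x_1$ give the claim.

If $n$ is finite, the approximants stabilise at $R(n,y)$. If $n=\infty$, the trace of $R(j,\bot)$ is the stated one on $[0,s_j)$ and is $\bot$ from $s_j$ on. The componentwise supremum is then as stated.
\end{proof}

\begin{corollary}\label{cor:feedback}
Let $X$ be any space and let $c:X\to\MH X$ be pre-dynamical. Then every loop with body $c$ is a continuous map $X\to\MK X$. Its value lies in $\MH X$ when it exits or runs for infinite time.

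If the feedback $\nu c$ is defined, then $\while(X,\emptyset,c)(x)$ and $\nu c(x)$ have the same duration and agree at every instant strictly before its end.
\end{corollary}

\begin{proof}
If the indices $k$ and $k+1$ both occur in the union of Theorem~\ref{th:while}, then $t=s_{k+1}$ and both terms equal $x_{k+1}$. Likewise, if $y\ne\bot$, all terms at $t=s_n$ equal $y$. So the trace is single-valued on $[0,s_n)$ and equals $y$ from $s_n$ on. For finite $j\le n$, formula \eqref{eq:H} shows that $c^j(x)$ has duration $s_j$ and agrees with this trace on $[0,s_j)$.
\end{proof}

Unlike $\nu c$, the loop assigns no value to a Zeno instant. In general, continuity forbids one.

\begin{example}\label{ex:zeno}
On $X=[0,1]^2$, let $c(x,r)$ move at constant speed along the segment from $(x,r)$ to $(x^{1+r},r/(1+r))$, in time $r^2$. This system is continuous, since the segment shrinks to a point as $r\to0$, and it is pre-dynamical. Both coordinates are non-increasing along executions, so the Cauchy condition holds and $\nu c$ is defined.

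From $(x,1)$, the state after $k$ steps is $(x^{k+1},1/(k+1))$, and the Zeno time is $\pi^2/6$. At that instant $\nu c(x,1)$ has value $(0,0)$ if $x<1$, and $(1,0)$ if $x=1$. Hence $\nu c$ is not continuous.

A finite set of values would not do either. For any $\lambda\in(0,1)$, the initial states $(\lambda^{1/(k+1)},1)$ tend to $(1,1)$, while their states after $k$ steps tend to $(\lambda,0)$. So a continuous map $X\times\Rz\to\MV X$ that agrees with the executions before their Zeno time must take the value $\bot$ at $((1,1),\pi^2/6)$.
\end{example}

\begin{example}
Consider a bouncing ball with height and velocity $(h,v)\in X=\Rz\times\mathbb R$, under gravity $g$. Put $w=\sqrt{v^2+2gh}$. Free flight until the next impact is an arrow $\mathit{fly}:X\to\MH X$ with duration $(v+w)/g$ and endpoint $(0,-w)$. With the reset $r(h,v)=(h,-v/2)$, one bounce is
\[
  c(x)=[\eta,\eta\cdot r]^*\,\widehat{\mathit{fly}(x)} .
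\]
By Theorem~\ref{th:while}, $\while(X,\emptyset,c)$ is continuous and has duration $(v+3w)/g$. Before that time its trace is the usual one between impacts, and is $\{(0,-u),(0,u/2)\}$ at an impact with speed $u$.
\end{example}

The set-based semantics keeps only the later value at a jump. There, staying at $y$ for time $e$ and then jumping to $z$ denotes the \emph{step} $\sigma(y,z,e)$, which has duration $e$, value $y$ on $[0,e)$, and value $z$ on $[e,\infty)$. In $\MJ$ the corresponding behaviour depends continuously on $(y,z,e)$. With the set-based convention this is impossible, whatever topology is chosen to extend that of $\MH$.

\begin{theorem}\label{th:nogo}
No monad $\ME$ on $\topo$ has all of the following properties.
\begin{enumerate}
\item Each $\MH X$ is a subspace of $\ME X$.
\item The steps belong to $\ME\mathbb R$, and $\sigma:\mathbb R\times\mathbb R\times\Rz\to\ME\mathbb R$ is continuous.
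\item If $c:X\to\ME\mathbb R$ has steps as values, then $c^*$ is given on $\MH X$ by \eqref{eq:H}.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $c:\Rz\times\Rz\to\ME\mathbb R$ by $c(s,e)=\sigma(s,0,e)$. For $e\in\Rz$, let
\[
  p_e=\bigl(t\mapsto(1\ominus t,e),\;1\bigr)\in\MH(\Rz\times\Rz).
\]
The map $e\mapsto c^*p_e$ is continuous. By \eqref{eq:H}, $c^*p_e=(t\mapsto1\ominus t,\,1+e)$ for $e>0$, whereas $c^*p_0=(\const{0},1)$. All these elements lie in the subspace $\MH\mathbb R$, on which evaluation at time $0$ is continuous. But this evaluation gives $1$ for $e>0$ and $0$ for $e=0$.
\end{proof}

\section{Conclusions and future work}
\label{sec:con}

Continuous evolutions and unrestricted iteration can coexist in $\topo$. The price is that evolutions become partial, and that the duration of a non-terminating one is observed only from below. On $T_0$ spaces, Theorem~\ref{th:free} shows that these two changes are exactly what the laws of iteration require. Allowing finitely many values at an instant then brings jumps, while-loops and feedback under the same iteration operator.

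\subsection{Related work}

Monad $\MH$, its strength, its monoidal structure and the feedback operator are due to Neves, Barbosa, Hofmann and Martins \cite{nbhm}. The closest later work is that of Goncharov, Jakob and Neves \cite{gjn}, continued in \cite{gn}. From it we take the use of Elgot iteration for hybrid loops and the idea of tagging the last point. Their monad cuts a trajectory where it first becomes undefined, whereas $\MK$ keeps what comes after. In this respect $\MK$ resembles the partial hybrid monad $\MH(-+1)$ on sets \cite{dn}. The new ingredients are the topology, the continuity of iteration, and the universal property.

Iteration as a least fixpoint appears in the imperative hybrid monad of Goncharov, Neves and Proen\c{c}a \cite{gnp}, whose trajectories lie in a fixed set of states. That monad is an instance of the order-theoretic completion of Diezel and Goncharov \cite{dg}. Theorem~\ref{th:free} is of a different kind, since its targets are arbitrary Elgot monads on $T_0$ spaces and the order has to be derived. The counter used for this purpose adapts the classical argument that uniformity singles out least fixpoints (\emph{cf.} \cite{sp}). Free Elgot monads over a \emph{functor} are described in \cite{gsrj}, which also shows how order enrichment yields the Elgot laws.

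Recording both sides of a jump is familiar in control theory \cite{gst}. Edalat and Pattinson \cite{ep} interpret hybrid automata as least fixpoints in a domain of set-valued functions of time, and Moggi \emph{et al.} \cite{mfdt} study reachability that is robust under perturbations. Recently, Ahmad and Leahy \cite{al} transferred the multiplication of $\MH$ to differential inclusions on diffeological spaces, in order to study the sequential composition of safe controllers.

\subsection{Future work}

Three questions are not settled here. First, we have no universal property for $\MJ$. Second, Example~\ref{ex:t0} shows that $\MK$ is not free among all Elgot monads on $\topo$, and we do not describe a monad that is. Third, a test is undefined on the boundary of its predicate. Following both branches there would be more informative, but calls for behaviours with several possible durations and results.

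\begin{thebibliography}{99}

\bibitem{moggi} E. Moggi, Notions of computation and monads, Information and Computation 93 (1991) 55--92.

\bibitem{nbhm} R. Neves, L. S. Barbosa, D. Hofmann, M. A. Martins, Continuity as a computational effect, Journal of Logical and Algebraic Methods in Programming 85 (2016). arXiv:1507.03219.

\bibitem{gjn} S. Goncharov, J. Jakob, R. Neves, A semantics for hybrid iteration, in: CONCUR 2018, LIPIcs 118, article 22. arXiv:1807.01053.

\bibitem{gn} S. Goncharov, R. Neves, An adequate while-language for hybrid computation, in: PPDP 2019. arXiv:1902.07684.

\bibitem{gnp} S. Goncharov, R. Neves, J. Proen\c{c}a, Implementing hybrid semantics: from functional to imperative, in: ICTAC 2020. arXiv:2009.14322.

\bibitem{dg} T. L. Diezel, S. Goncharov, Towards constructive hybrid semantics, in: FSCD 2020, LIPIcs 167, article 24.

\bibitem{gsrj} S. Goncharov, L. Schr\"oder, C. Rauch, J. Jakob, Unguarded recursion on coinductive resumptions, Logical Methods in Computer Science 14 (2018). arXiv:1405.0854.

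\bibitem{dn} F. Dahlqvist, R. Neves, Compositional semantics for new paradigms: probabilistic, hybrid and beyond, 2018. arXiv:1804.04145.

\bibitem{sp} A. Simpson, G. Plotkin, Complete axioms for categorical fixed-point operators, in: LICS 2000, pp. 30--41.

\bibitem{gst} R. Goebel, R. G. Sanfelice, A. R. Teel, Hybrid Dynamical Systems: Modeling, Stability, and Robustness, Princeton University Press, 2012.

\bibitem{ep} A. Edalat, D. Pattinson, Denotational semantics of hybrid automata, Journal of Logic and Algebraic Programming 73 (2007) 3--21.

\bibitem{mfdt} E. Moggi, A. Farjudian, A. Duracz, W. Taha, Safe \& robust reachability analysis of hybrid systems, Theoretical Computer Science 747 (2018) 75--99.

\bibitem{al} A. Ahmad, K. Leahy, Representing differential inclusions as monads: a framework for compositional controller synthesis, 2026. arXiv:2611.19469.

\end{thebibliography}

\section*{Appendix}

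\noindent{\bf Proof of Lemma~\ref{lem:order}.}
Let $p_n=(f_n,d_n,x_n)$ be an increasing sequence, and let $p=(f,d,x)$ be its componentwise supremum. The sequence $x_n$ is eventually constant, and so is $f_n(t)$ for each $t$. If $x\ne\bot$, then $d_n$ is eventually constant too.

\smallskip
(1) For an open $W\subseteq\MV X$, the set $f^{-1}(W)$ is the increasing union of the open sets $f_n^{-1}(W)$. So $f$ is continuous. If $t>d$, then $f_n(t)=x_n$ for all $n$, and hence $f(t)=x$. If $x\ne\bot$, then $d$ is finite. Thus $p$ is a behaviour, and the definition of $\le$ shows that it is the least upper bound. Clearly $\Omega$ is the least element.

If all $p_n$ are partial evolutions, then $f$ takes values in $X_\bot$. If moreover $d$ is finite, then $f_n(d)=x_n$ for all $n$, so $f(d)=x$. Hence $p\in\MK X$.

\smallskip
(2) It suffices to show that each subbasic open set is upward closed, and contains some $p_n$ if it contains $p$. For the conditions on duration and result, this follows from the definition of $\le$ and the opening remarks. A condition $f(C)\subseteq W$, with $C$ compact and $W$ open, is upward closed because $W$ is. If $p$ satisfies it, then the increasing open sets $f_n^{-1}(W)$ cover $C$, so one of them contains $C$.

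For an increasing sequence of continuous maps $k_n$ and an open set $O$, we therefore have $(\sup_nk_n)^{-1}(O)=\bigcup_nk_n^{-1}(O)$, which is open.

\smallskip
(3) Let $q=(g,e,y)\le q'=(g',e',y')$ and $c\le c'$. We first note that
\begin{equation}\label{eq:same}
  g(t)\ne\bot\quad\Longrightarrow\quad g'(t)=g(t)\ \text{ and }\ t\ominus e'=t\ominus e .
\end{equation}
Indeed, either $y\neq\bot$ and $e=e'$, or $t<e\le e'$ by \eqref{eq:open}. It follows that the trace of $c'^*q'$ agrees with that of $c^*q$ wherever the latter is not $\bot$. Since $c(y)\le c'(y')$, the durations are ordered as required. If $c^*q$ terminates, then so do $q$ and $c(y)$, and the durations and results coincide. Hence $c^*q\le c'^*q'$.

Now let the arrows $k_n$ increase to $k$. By monotonicity, $k_n^*p_n$ is increasing and bounded by $k^*p$. Suppose that the trace of $k^*p$ is not $\bot$ at $t$. By \eqref{eq:same}, for large $n$ we have $f_n(t)=f(t)$ and $t\ominus d_n=t\ominus d$. Since $f(t)$ is finite, for large $n$ we also have $f_{k_n}(z)(t\ominus d)=f_k(z)(t\ominus d)$ for all $z\in f(t)$. So the traces of $k_n^*p_n$ and $k^*p$ eventually agree at $t$.

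Finally, $x_n=x$ for large $n$, so $k(x)=\sup_nk_n(x_n)$. As addition on $\Dur$ preserves increasing suprema, the duration and result of $k^*p$ are the required suprema. The equation $c^*\Omega=\Omega$ is immediate from \eqref{eq:J}.
\qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{th:alg}.}
Clearly $\bar h\cdot\eta=h$ and $\bar h(\Omega)=o$. Every $(f,d)\in\MK X$ equals $m(\eta\cdot f,d)$, where $\eta(\bot)=\Omega$. So a homomorphism extending $h$ must be $\bar h$. It remains to prove that $\bar h$ is continuous and that $\bar h\cdot m=a\cdot\MH\bar h$.

\medskip
\emph{Step 1: windows.} For $p=(f,d)\in\MK X$, $u\in\Rz$ and $r\in\Dur$, let
\[
  w(p,u,r)=\bigl(t\mapsto f(u+(t\wedge r)),\;\;(d\ominus u)\wedge r\bigr).
\]
This is a partial evolution: the part of $p$ that starts at $u$ and lasts at most $r$. We claim that $w:\MK X\times\Rz\times\Dur\to\MK X$ is continuous.

Condition (C1) is clear, and the duration $e=(d\ominus u)\wedge r$ is lower semicontinuous. Consider a point at which the window terminates, that is, $e<\infty$ and $f(u+e)\ne\bot$. If $p$ terminates, then $d$ is continuous there, and so is $e$. Otherwise $u+e<d$ by \eqref{eq:open}, which forces $e=r$ and $u+r<d$. This inequality persists nearby, so $e=r$ on a neighbourhood. Thus (C2) holds.

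\medskip
\emph{Step 2: compression.} Let $p=(f,d)\in\MK X$, let $b\le d$ be finite, and let $\rho:[0,b]\to\Dur$ be continuous with $\rho(b)=\infty$. Put
\[
  G_{p,\rho}(u)=w\bigl(p,\;u\wedge b,\;\rho(u\wedge b)\bigr).
\]
We claim that $(\bar h\cdot G_{p,\rho},b)\in\MH A$ and
\begin{equation}\label{eq:compress}
  \bar h(p)=a(\bar h\cdot G_{p,\rho},\,b).
\end{equation}

Since $p$ is fixed, the duration of $G_{p,\rho}(u)$ is continuous in $u$. Hence $(G_{p,\rho},b)\in\MH\MH(X_\bot)$. For $u\le b$, the window $G_{p,\rho}(u)$ starts at $f(u)$, and $G_{p,\rho}(b)$ is all of $p$ from time $b$ on. Therefore $\mu(G_{p,\rho},b)=p$.

As $o$ is a least point, $h:X_\bot\to A$ is continuous. So $\bar h=a\cdot\MH h$ is a continuous algebra map on the free $\MH$-algebra $\MH(X_\bot)$. Applying it to $\mu(G_{p,\rho},b)=p$ gives the claim. Note also that
\begin{equation}\label{eq:zero}
  \bar h(w(p,u,0))=a\bigl(\const{h(f(u))},0\bigr)=h(f(u)).
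\end{equation}

\medskip
\emph{Step 3: $\bar h$ is continuous on $\MK X$.} Fix $p=(f,d)$. If $p$ terminates or $d=\infty$, the duration is continuous at $p$, and hence so is $\bar h$. If $p=\Omega$, then $\bar h(p)$ is a least point. So assume that $0<d<\infty$ and $f(d)=\bot$.

Let $W$ be an open neighbourhood of $\bar h(p)=a(h\cdot f,d)$. By continuity of $a$, there is a neighbourhood
\[
  P=\{(g,e)\in\MH A\mid e\in I,\ \ g(C_i)\subseteq U_i\text{ for }i=1,\dots,l\}
\]
of $(h\cdot f,d)$ with $a(P)\subseteq W$. Here $I$ is an open interval, the $C_i$ are compact, and the $U_i$ are proper open subsets of $A$. No $U_i$ contains $o$, whereas $h\cdot f$ equals $o$ on $[d,\infty)$. So all $C_i$ lie in $[0,d)$.

Choose $0\le b'<b<d$ with $b\in I$ and all $C_i\subseteq[0,b']$. Choose a continuous $\rho:[0,b]\to\Dur$ that vanishes on $[0,b']$ and has $\rho(b)=\infty$. The set
\[
  Q=\{(g,e)\in\MK X\mid e>b,\ \ h(g(C_i))\subseteq U_i\text{ for }i=1,\dots,l\}
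\]
is an open neighbourhood of $p$. For $q=(g,e)\in Q$, equation \eqref{eq:zero} shows that $\bar h\cdot G_{q,\rho}$ agrees with $h\cdot g$ on $[0,b']$. Hence $(\bar h\cdot G_{q,\rho},b)\in P$, and \eqref{eq:compress} gives $\bar h(q)\in W$.

\medskip
\emph{Step 4: compressing a family.} Let $(F,d)\in\MH\MK X$, and write $F(s)=(f_s,\phi(s))$. The function $\phi$ is lower semicontinuous. Define
\[
  \psi_0(s)=\inf_{s'\in\Rz}\bigl((\phi(s')\wedge1)+|s-s'|\bigr),
  \qquad \psi(s)=\psi_0(s\wedge d).
\]
Then $\psi$ is finite, $1$-Lipschitz, constant from $d$ on, and bounded by $\phi$. By lower semicontinuity, $\psi(s)=0$ only if $\phi(s)=0$.

With the convention that $v/0=\infty$ for all $v\ge0$, put
\[
  G_s(u)=w\Bigl(F(s),\;v,\;\frac{v}{\psi(s)-v}\Bigr),
  \qquad\text{where } v=u\wedge\psi(s).
\]
The map $(s,u)\mapsto G_s(u)$ into $\MK X$ is continuous. Where $\psi(s)>0$, this follows from Step 1, because the numerator and the denominator do not vanish together.

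Suppose instead that $\psi(s_0)=0$. Then $F(s_0)$ has duration zero, so $w(F(s_0),0,r)=F(s_0)$ for every $r$ in the compact space $\Dur$. Let $O$ be an open neighbourhood of $F(s_0)$. By the tube lemma, $w(q,v,r)\in O$ for all $(q,v)$ near $(F(s_0),0)$ and all $r\in\Dur$. Since $v\le\psi(s)$, we get $G_s(u)\in O$ for all $s$ near $s_0$ and all $u$.

By Step 3, the formula $\Gamma(s)=(\bar h\cdot G_s,\psi(s))$ thus defines an element $(\Gamma,d)\in\MH\MH A$. Equation \eqref{eq:compress} gives $a(\Gamma(s))=\bar h(F(s))$. Moreover, $\Gamma(s)$ starts at $h(f_s(0))$, because $G_s(0)=(\const{f_s(0)},0)$ whether or not $\psi(s)$ is zero. By the algebra law for $a$,
\begin{equation}\label{eq:assoc}
  a(\bar h\cdot F,d)=a(\MH a(\Gamma,d))=a(\mu(\Gamma,d)).
\end{equation}

\medskip
\emph{Step 5: conclusion.} Let $p=m(F,d)$. It remains to show that $a(\mu(\Gamma,d))=\bar h(p)$.

If $d=\infty$ or $\psi(d)=0$, then $p=(s\mapsto f_s(0),\,d)$ and $\mu(\Gamma,d)=(s\mapsto h(f_s(0)),\,d)$. The equation then holds by the definition of $\bar h$.

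Otherwise put $b=d+\psi(d)$, so that $d<b\le d+\phi(d)$. Let $\rho(u)=(u\ominus d)/(b-u)$ on $[0,b]$. This function is continuous, and $\rho(b)=\infty$. We claim that
\[
  \mu(\Gamma,d)=(\bar h\cdot G_{p,\rho},\,b).
\]
Both sides have duration $b$. At $u\le d$, both have value $h(f_u(0))$, by \eqref{eq:zero}. At $u\ge d$, the left side has value $\bar h(G_d(u-d))$. Since $F(d)$ is the part of $p$ from time $d$ on, we have $G_d(u-d)=G_{p,\rho}(u)$, and the claim follows.

Now \eqref{eq:compress} gives $a(\mu(\Gamma,d))=\bar h(p)$. Together with \eqref{eq:assoc}, this proves $a\cdot\MH\bar h=\bar h\cdot m$.
\qed

\end{document}
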